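\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,algorithm,algpseudocode,framed}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\opt}{^\star}
\newcommand{\err}{\mathcal{E}_k}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\title{Adaptive Primal-Dual Hybrid Gradient Methods on Unbounded Domains with Non-Summable Stepsize Changes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goldstein, Li, Yuan, Esser and Baraniuk proved that the primal-dual hybrid gradient (PDHG) method with backtracking has vanishing residuals if one of the two domains is bounded and the stepsize changes are summable. We remove the first assumption and weaken the second. Only the ratio of the stepsizes needs summable changes. Their product may decrease at will within a fixed range, provided its increases are square summable. Under these conditions the iterates converge to a saddle point, with an $O(1/t)$ ergodic rate. The same holds without backtracking when $\limsup\tau_k\sigma_k\|A\|^2<4/3$. Examples show that neither stability constant can be improved, and that in Hilbert space neither summability exponent can be.
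\end{abstract}

\section{Introduction}
We study the saddle-point problem
\begin{equation}\label{saddle}
\min_x\max_y\ \Phi(x,y)=f(x)+\ip{Ax}{y}-g(y),
\end{equation}
where $f$ and $g$ are proper, closed, convex functions on real Hilbert spaces and $A$ is a bounded linear operator. Constraints are included in $f$ and $g$. We assume throughout that a saddle point $u\opt=(x\opt,y\opt)$ exists, and we put $\Phi\opt=\Phi(x\opt,y\opt)$.

PDHG solves \eqref{saddle} using only the proximal maps of $f$ and $g$ and products with $A$ and $A^T$. Its speed depends on two stepsizes, and solvers often tune these during the run. Goldstein, Li, Yuan, Esser and Baraniuk \cite{GLYEB,GLY} introduced a backtracking test for this purpose, which does not require $\|A\|$.

Their convergence theorem has two restrictions. First, the test is justified only when $\dom f$ or $\dom g$ is bounded. This excludes general linear programs, although they observed convergence there too. Second, the relative decreases of the stepsizes must be summable. A stepsize therefore cannot keep growing back after it has been cut, as it does in the linear programming solver PDLP \cite{PDLP}.

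We show that the first restriction is unnecessary, and that the second is needed only for the ratio of the two stepsizes (Theorems \ref{thm:main} and \ref{thm:rate}). We obtain convergence of the iterates as well as of the residuals. We then show that the constants and exponents in our conditions are best possible (Theorem \ref{thm:sharp}).

\subsection{Notation}
We write $A^T$ for the adjoint of $A$, $f^*$ for the convex conjugate of $f$, and $[a]_+=\max\{a,0\}$. For self-adjoint $M$ we put $\|u\|_M^2=\ip{Mu}{u}$, which may be negative. The letter $C$ denotes a positive constant that may change from line to line and does not depend on the iteration indices. In $\mathbb{R}^N$, weak convergence is ordinary convergence.

\section{The Primal-Dual Hybrid Gradient Method}
PDHG goes back to Zhu and Chan \cite{ZC}. The form in Algorithm \ref{alg:pdhg} was analyzed for constant stepsizes with $\tau\sigma\|A\|^2<1$ in \cite{EZC,CP,HY}. Still for constant stepsizes, the bound was later raised to the sharp value $4/3$ \cite{MCJH,YL,BUG}.

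\begin{algorithm}[H]
\caption{PDHG with variable stepsizes}\label{alg:pdhg}
\begin{algorithmic}[1]
\Require $u_0=(x_0,y_0)$, and $\tau_k,\sigma_k>0$
\For{$k=0,1,\dots$}
\State $x_{k+1}=\prox_{\tau_kf}(x_k-\tau_kA^Ty_k)$
\State $y_{k+1}=\prox_{\sigma_kg}(y_k+\sigma_kA(2x_{k+1}-x_k))$
\EndFor
\end{algorithmic}
\end{algorithm}

For variable stepsizes, the closest results are \cite{GLYEB} and the theorem of Chambolle, Delplancke, Ehrhardt, Sch\"onlieb and Tang \cite{CDEST}. The latter gives convergence of the iterates, also for stochastic PDHG, when $\sup_k\tau_k\sigma_k\|A\|^2<1$ and the relative decreases of the stepsizes are summable. Similar summability conditions are used for ADMM and Douglas--Rachford splitting \cite{HYW,LT}.

Other work changes the method or adds a safeguard. Malitsky and Pock \cite{MP} point out the boundedness restriction in \cite{GLYEB} and avoid it with a different iteration. Their extrapolation parameter follows the stepsizes, their test compares $\|A^T(y_{k+1}-y_k)\|$ with $\|y_{k+1}-y_k\|$, and their stepsizes may grow geometrically. Fercoq \cite{Fercoq} permits infinitely many changes of fixed size by tying them to an observed decrease of the residual. Here we keep both the iteration and the test of \cite{GLYEB}.

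\subsection{Optimality Conditions and Residuals}
Let $u_k=(x_k,y_k)$ and $w_k=u_{k+1}-u_k=(\xi_k,\zeta_k)$. Each iteration produces subgradients
\begin{equation}\label{pq}
p_{k+1}=-\frac{\xi_k}{\tau_k}-A^Ty_k\in\partial f(x_{k+1}),\qquad
q_{k+1}=-\frac{\zeta_k}{\sigma_k}+A(2x_{k+1}-x_k)\in\partial g(y_{k+1}).
\end{equation}
For $k\ge1$ the primal and dual residuals are $P_k=p_k+A^Ty_k$ and $D_k=q_k-Ax_k$. With $R_k=(P_k,D_k)$ we have, as in \cite{HY},
\begin{equation}\label{RM}
R_{k+1}=-M_kw_k,\qquad
M_k=\begin{pmatrix}\tau_k^{-1}I&-A^T\\-A&\sigma_k^{-1}I\end{pmatrix}.
\end{equation}
Let $H_k$ be the block diagonal part of $M_k$. For $u=(x,y)\in\dom f\times\dom g$, the subgradient inequalities give
\begin{equation}\label{gap}
\Phi(x_k,y)-\Phi(x,y_k)\le\ip{R_k}{u_k-u}.
\end{equation}

Following \cite{PDLP}, we describe the stepsizes by their common size $\eta_k$ and the weight $\omega_k$:
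\[
\tau_k=\eta_k/\omega_k,\qquad \sigma_k=\eta_k\omega_k .
\]

\section{Adaptive Methods}
The backtracking test of \cite{GLYEB} is
\begin{equation}\label{test}
2\ip{A\xi_k}{\zeta_k}\le\gamma\|w_k\|_{H_k}^2,
\end{equation}
with a fixed $\gamma\in(0,1)$. In their method $\omega_k$ is tuned by a damped residual balancing rule, and $\eta_k$ is reduced whenever \eqref{test} fails. Algorithm \ref{alg:grow} also lets $\eta_k$ grow back.

\begin{algorithm}[H]
\caption{Backtracking PDHG with regrowth}\label{alg:grow}
\begin{algorithmic}[1]
\Require $u_0$; $\omega_0>0$; $0<\eta_{-1}\le\eta_{\max}$; $\gamma,\beta\in(0,1)$; $\alpha_k\ge0$ with $\sum\alpha_k^2<\infty$
\For{$k=0,1,\dots$}
\State $\eta_k\gets\min\{\eta_{\max},(1+\alpha_k)\eta_{k-1}\}$
\State Compute $u_{k+1}$ from $u_k$ as in Algorithm \ref{alg:pdhg}
\While{\eqref{test} fails}
\State $\eta_k\gets\beta\eta_k$, and recompute $u_{k+1}$
\EndWhile
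\State Choose $\omega_{k+1}$ by any rule that keeps $\sum_k|\log(\omega_{k+1}/\omega_k)|$ finite
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{remark}\label{rem:pdlp}
PDLP grows its stepsize with $\alpha_k=(k+1)^{-0.6}$, which is square summable but not summable. Its authors had no convergence proof for their rule \cite{PDLP}, and a recent account still reports none \cite{SOT}. Our theory covers this growth schedule for any $\gamma<1$ and any finite $\eta_{\max}$. It does not cover PDLP itself, which accepts steps with $\gamma=1$, has no cap, and uses restarts.
\end{remark}

\section{Convergence Theory}
\subsection{Stepsize Conditions}
The stepsizes may depend on the iterates in any way, subject to the following conditions.

\begin{framed}
\noindent\textbf{A.} All $\tau_k$ and $\sigma_k$ lie in one compact subinterval of $(0,\infty)$.

\smallskip
\noindent\textbf{B.} Both of the following hold:

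\textbf{B1.} $\sum_k|\log(\omega_{k+1}/\omega_k)|<\infty$.

\textbf{B2.} $\sum_k[\log(\eta_{k+1}/\eta_k)]_+^2<\infty$.

\smallskip
\noindent\textbf{C.} At least one of the following holds:

\textbf{C1.} $\limsup_k\tau_k\sigma_k\|A\|^2<4/3$.

\textbf{C2.} For some $\gamma<1$, the test \eqref{test} holds for all large $k$.
\end{framed}

The hypotheses of \cite{GLYEB} imply these. Indeed, a bounded positive sequence with summable relative decreases has a logarithm of bounded variation, which gives \textbf{A} and \textbf{B}. Their two stability conditions are \textbf{C1} with $1$ in place of $4/3$, and \textbf{C2} together with a bounded domain.

We measure changes of the stepsizes by
\[
\psi_k=|\log(\omega_{k+1}/\omega_k)|,\qquad
\nu_k=|\tau_{k+1}-\tau_k|+|\sigma_{k+1}-\sigma_k|.
\]
The \emph{variation} on an interval of indices is the sum of $\nu_k$ over that interval. Our conditions allow the total variation to be infinite.

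\subsection{Convergence of the Backtracking Methods}
Since $2\ip{A\xi_k}{\zeta_k}\le\eta_k\|A\|\,\|w_k\|_{H_k}^2$, the test can fail only when $\eta_k\|A\|>\gamma$. Hence the inner loop of Algorithm \ref{alg:grow} terminates, and $\eta_k\ge\min\{\eta_{-1},\beta\gamma/\|A\|\}$. So Algorithm \ref{alg:grow} satisfies \textbf{A}, \textbf{B} and \textbf{C2}.

In the backtracking method of \cite{GLYEB}, $\eta_k$ never increases, and each failure reduces it by at least a fixed factor. There are therefore finitely many failures, and the same conditions hold. Theorem \ref{thm:main} thus applies to both methods, on arbitrary domains.

\subsection{Sketch of Proof}
The usual Lyapunov function $\|u_k-u\opt\|_{M_k}^2$ has no evident lower bound when $M_k$ is indefinite, and it is disturbed by every change of $\eta_k$. We work with the increments $w_k$ instead.

Lemma \ref{lem:stab} turns both parts of \textbf{C} into one inequality. Lemma \ref{lem:burst}, the main step, shows that $\sum\|w_k\|^2$ cannot grow geometrically for long. Lemma \ref{lem:avg} deduces that one small increment keeps the following ones small on average. Finally, by Lemma \ref{lem:step}, a change in $\eta_k$ costs only a multiple of $|\Phi(x_k,y_k)-\Phi\opt|$. Condition \textbf{B2} makes large changes so rare that the increments can absorb this cost.

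Lemma \ref{lem:stab} uses monotonicity between consecutive iterates, as does the constant-stepsize analysis in \cite{BUG}. The exponential averages in Lemmas \ref{lem:burst} and \ref{lem:avg} are in the spirit of Zames--Falb multipliers \cite{ZF}. The Lyapunov function in Theorem \ref{thm:main} and the weights in Theorem \ref{thm:rate} resemble those in \cite{MP}.

\subsection{Preliminary Lemmas}
In this subsection we assume \textbf{A}, \textbf{B} and \textbf{C}. We write $L_k=\Phi(x_k,y_k)$, which is finite for $k\ge1$. The first lemma collects some elementary bounds.

\begin{lemma}\label{lem:elem}
For $k\ge1$,
\[
\|R_k\|+\|w_k\|\le C\|w_{k-1}\|,\qquad
|L_{k+1}-L_k|\le C\|w_{k-1}\|^2,\qquad
|L_k-\Phi\opt|\le\|R_k\|\,\|u_k-u\opt\|.
\]
\end{lemma}
\begin{IEEEproof}
We have $x_k=\prox_{\tau_kf}(x_k+\tau_kp_k)$, and proximal maps are nonexpansive. So $\|\xi_k\|\le\tau_k\|P_k\|$. Similarly $\|\zeta_k\|\le\sigma_k(\|D_k\|+2\|A\|\|\xi_k\|)$. With \eqref{RM} this proves the first bound.

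The second bound follows from the first and the subgradient inequalities
\begin{align*}
\ip{P_k}{\xi_k}&\le\Phi(x_{k+1},y_k)-L_k\le-\|\xi_k\|^2/\tau_k,\\
-\ip{D_{k+1}}{\zeta_k}&\le L_{k+1}-\Phi(x_{k+1},y_k)\le\ip{A\xi_k-D_k}{\zeta_k}.
\end{align*}
For the third, apply \eqref{gap} at $(x\opt,y_k)$ and at $(x_k,y\opt)$, and use $\Phi(x\opt,y_k)\le\Phi\opt\le\Phi(x_k,y\opt)$.
\end{IEEEproof}

The next lemma says that under \textbf{C1} the backtracking test holds up to a telescoping term.

\begin{lemma}\label{lem:stab}
There are $c>0$ and numbers $0\le s_k\le C\|w_{k-1}\|^2$ such that, for all large $k$,
\begin{equation}\label{stab}
\eta_k\|w_k\|_{M_k}^2\ge c\|w_k\|^2+s_{k+1}-s_k .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Under \textbf{C2} take $s_k=0$. Under \textbf{C1} choose $\lambda\in(0,1)$ with $\tau_k\sigma_k\|A\|^2\le4\lambda^2/3$ for large $k$. Write $\tau=\tau_k$, $\sigma=\sigma_k$, $v=\xi_k/\tau_k$ and $v'=\xi_{k+1}/\tau_{k+1}$.

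Monotonicity of $\partial f$ at $x_{k+1}$ and $x_{k+2}$ gives $\ip{v'-v}{v'}+\ip{Av'}{\zeta_k}\le0$. Hence, for $0<t\le1$,
\[
\|w_k\|_{M_k}^2\ge\tau\|v\|^2+t\tau\ip{v'-v}{v'}+\frac{\|\zeta_k\|^2}{\sigma}-\tau\ip{A(2v-tv')}{\zeta_k}.
\]
The last term is at least $-\lambda\big(\frac\tau3\|2v-tv'\|^2+\frac1\sigma\|\zeta_k\|^2\big)$. We also have the identity
\[
\|v\|^2+t\ip{v'-v}{v'}-\tfrac13\|2v-tv'\|^2
=\tfrac16\|v+tv'\|^2-\tfrac12\|v\|^2+t\big(1-\tfrac t2\big)\|v'\|^2 .
\]
Therefore
\[
\|w_k\|_{M_k}^2\ge(1-\lambda)\Big(\frac\tau3\|2v-tv'\|^2+\frac{\|\zeta_k\|^2}\sigma\Big)+\frac\tau6\|v+tv'\|^2+\frac\tau2\big(t\|v'\|^2-\|v\|^2\big).
\]
Since $3v=(2v-tv')+(v+tv')$, the first two terms together are at least $\|w_k\|^2/C$.

Put $s_k=\omega_k\|\xi_k\|^2/2=\eta_k\tau_k\|v\|^2/2$. Let $\rho_k=\eta_{k+1}\tau_{k+1}/(\eta_k\tau_k)$, and take $t=\min\{1,\rho_k\}$. Then $\eta_k$ times the last term equals $\min\{1,\rho_k^{-1}\}s_{k+1}-s_k$. By \textbf{B}, $\limsup\rho_k\le1$. By Lemma \ref{lem:elem}, $s_{k+1}\le C\|w_k\|^2$. This gives \eqref{stab} for large $k$.
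\end{IEEEproof}

From now on we discard finitely many iterations, so that \eqref{stab} and $\eta_{k+1}\le\frac32\eta_k$ hold for all $k\ge1$. The following lemma replaces the assumption of a bounded domain.

\begin{lemma}\label{lem:burst}
For all $\kappa,\Theta>0$ there is an integer $N$ with the following property. Suppose that $m\ge1$ and that the variation on $[m,m+N)$ is at most $\Theta$. Let $S_m\ge\|w_{m-1}\|^2$, and define $S_{k+1}=S_k+\|w_k\|^2$. Then $\|w_k\|^2\le\kappa S_k$ for some $k\in[m,m+N)$.
\end{lemma}
\begin{IEEEproof}
It suffices to treat one small value $\Theta=\varepsilon$. Indeed, an interval of length $N\lceil\Theta/\varepsilon\rceil$ and variation at most $\Theta$ contains one of length $N$ and variation at most $\varepsilon$. Suppose that the conclusion fails. Then $S_m>0$ by Lemma \ref{lem:elem}. The constants below may depend on $\kappa$, but not on $\varepsilon$ or $N$.

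\emph{Step 1: normalization.}
Shift indices so that $m=0$. Rescale $x$ by $\tau_0^{-1/2}$ and $y$ by $\sigma_0^{-1/2}$, keeping the numbers $S_k$. Norms change by bounded factors, $\|w_k\|_{M_k}^2$ is unchanged, and the stepsizes become $1+O(\varepsilon)$.

Next subtract $u_0,p_0,q_0$ from $u_k,p_k,q_k$. Replace $f$ by $f(x_0+\cdot)-f(x_0)-\ip{p_0}{\cdot}$, and treat $g$ likewise. Now $u_0=0$, and the functions $f,g,f^*,g^*$ are nonnegative and vanish at $0$. The relations \eqref{pq} become
\begin{equation}\label{pq2}
p_{i+1}=-\xi_i-A^Ty_i+e_i,\qquad q_{i+1}=-\zeta_i+A(2x_{i+1}-x_i)+e_i',
\end{equation}
where $\|e_i\|+\|e_i'\|\le C(\varepsilon\|w_i\|+\sqrt{S_0})$. The term $\sqrt{S_0}$ accounts for the original residual $R_0$.

Let $\varrho=(1+\kappa)^{-1/2}$. For $0\le i\le k\le N$ we have $S_i\le\varrho^{2(k-i)}S_k$. Summing geometric series gives
\begin{equation}\label{geo}
\sum_{i\le k}\|u_i\|\le C\sqrt{S_k},\qquad
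\max_{i<k}\big(\|e_i\|+\|e_i'\|\big)\le C(\varepsilon+\varrho^k)\sqrt{S_k}.
\end{equation}
We write $\err$ for any quantity of absolute value at most $C(\varepsilon+\varrho^k)S_k$.

\emph{Step 2: an energy inequality.}
Let $M=M_0$ and
\[
\Gamma_k=\sum_{i=1}^k\big(\ip{p_i}{x_i}+\ip{q_i}{y_i}\big)
=\sum_{i=1}^k\big(f(x_i)+f^*(p_i)+g(y_i)+g^*(q_i)\big).
\]
Pair \eqref{pq2} with $2u_{i+1}$ and sum over $i<k$. This gives
\[
2\Gamma_k+\|u_k\|_M^2+\sum_{i<k}\|w_i\|_M^2=\err .
\]
The stepsizes vary by $O(\varepsilon)$ and $s_0\le CS_0$. So summing \eqref{stab} gives $\sum_{i<k}\|w_i\|_M^2\ge2\theta S_k+\err$ with a constant $\theta>0$. Thus
\begin{equation}\label{energy}
2\Gamma_k+\|x_k\|^2+\|y_k\|^2-2\ip{Ax_k}{y_k}+2\theta S_k\le\err .
\end{equation}

\emph{Step 3: two bounds on the cross term.}
For a sequence $v_i$ put $\tilde v_k=\sum_{i=1}^k2^{i-k-1}v_i$, so that $2\tilde v_k=v_k+\tilde v_{k-1}$. This average turns the sequence $2x_i-x_{i-1}$ into $x_k$. Averaging \eqref{pq2} therefore gives
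\begin{equation}\label{avg}
Ax_k=\tilde q_k+\tfrac12(y_k-\tilde y_{k-1}),\qquad
-A^T\tilde y_{k-1}=\tilde p_k+\tfrac12(x_k-\tilde x_{k-1}),
\end{equation}
up to errors of norm at most $C(\varepsilon+\varrho^k)\sqrt{S_k}$.

By convexity, $g(\tilde y_k)\le\sum_{i=1}^k2^{i-k-1}g(y_i)$, and similarly for $g^*(\tilde q_k)$ and $f^*(\tilde p_k)$. All these weights are at most $1/2$. The Fenchel--Young inequality then gives
\[
\ip{\tilde q_k}{y_k}\le\Gamma_k,\qquad
2\ip{\tilde q_k}{\tilde y_k}+\ip{\tilde p_k}{x_k}\le\Gamma_k .
\]
Use \eqref{avg} first in $\ip{Ax_k}{y_k}$ directly, and then in the decomposition
\[
\ip{Ax_k}{y_k}=\ip{Ax_k}{y_k+\tilde y_{k-1}}-\ip{x_k}{A^T\tilde y_{k-1}}.
\]
We obtain
\begin{align*}
2\ip{Ax_k}{y_k}&\le2\Gamma_k+\|y_k\|^2-\ip{y_k}{\tilde y_{k-1}}+\err,\\
2\ip{Ax_k}{y_k}&\le2\Gamma_k+\|y_k\|^2-\|\tilde y_{k-1}\|^2+\|x_k\|^2-\ip{x_k}{\tilde x_{k-1}}+\err .
\end{align*}
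Insert each of these in \eqref{energy}. Fix $\varepsilon$ small and $k_0$ large, independently of $N$, so that the errors are at most $\theta S_k$ for $k\ge k_0$. Then for $k_0\le k\le N$,
\begin{align}
\|x_k\|^2+\ip{y_k}{\tilde y_{k-1}}&\le-\theta S_k,\label{one}\\
\|\tilde y_{k-1}\|^2+\ip{x_k}{\tilde x_{k-1}}&\le-\theta S_k.\label{two}
\end{align}

\emph{Step 4: these inequalities cannot persist.}
Let $a_k=\|\tilde x_{k-1}\|$, $b_k=\|\tilde y_{k-1}\|$ and $\mu_k=a_k^2/b_k^2$. For $k_0\le k\le N$, \eqref{one} shows that $b_k>0$. By \eqref{geo} and \eqref{two},
\begin{equation}\label{size}
S_k/C\le a_k^2\le CS_k,\qquad b_{k+1}^2\le CS_k .
\end{equation}
Let $k_0\le k<N$. Since $y_k=2\tilde y_k-\tilde y_{k-1}$, \eqref{one} gives $\|x_k\|^2\le b_k^2+2b_kb_{k+1}-\theta S_k$. By \eqref{two}, $\ip{x_k}{\tilde x_{k-1}}\le-b_k^2$. Expanding $\|x_k+\tilde x_{k-1}\|^2$, and using Cauchy--Schwarz, we find
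\begin{align}
4a_{k+1}^2&\le a_k^2-b_k^2+2b_kb_{k+1}-\theta S_k,\label{I}\\
b_k^4&\le a_k^2\,(b_k^2+2b_kb_{k+1}).\label{II}
\end{align}

In particular $4a_{k+1}^2\le a_k^2+b_{k+1}^2$. So $\mu_{k+1}>1/2$ implies $a_{k+1}^2<a_k^2/2$. Since $S_k$ increases, \eqref{size} allows this for only a bounded number of consecutive $k$. Hence $\mu_k\le1/2$ for some $k\le k_0+C$, provided $N$ is large.

Suppose now that $\mu=\mu_k\le1/2$, and let $r=b_k/b_{k+1}$. By \eqref{II},
\[
r\le\frac{2\mu}{1-\mu}\le\frac1{1-\mu}.
\]
The function $2r-(1-\mu)r^2$ increases for $r\le1/(1-\mu)$, and it equals $4\mu$ at $r=2\mu/(1-\mu)$. Dividing \eqref{I} by $b_{k+1}^2$ and using \eqref{size}, we get
\[
4\mu_{k+1}\le2r-(1-\mu)r^2-\theta/C\le4\mu_k-\theta/C .
\]
From then on $\mu_k$ falls by a fixed amount at every step. As $\mu_k\ge0$, this is impossible for large $N$.
\end{IEEEproof}

For constant stepsizes and positive definite $M_k$, the quantity $\|w_k\|_{M_k}^2$ is nonincreasing. The next lemma is an averaged substitute for this fact.

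\begin{lemma}\label{lem:avg}
For every $\Theta>0$ there is $C_\Theta$ such that, whenever $m,n\ge1$ and the variation on $[m,m+n)$ is at most $\Theta$,
\[
\sum_{k=m}^{m+n-1}\|w_k\|^2\le C_\Theta\,n\,\|w_{m-1}\|^2 .
\]
\end{lemma}
\begin{IEEEproof}
Shift indices so that $m=0$, and let constants depend on $\Theta$. Put $\delta=(n+1)^{-1/2}$. For a sequence $v_k$ define $\hat v_0=v_0$ and $\hat v_{k+1}=(1-\delta)\hat v_k+\delta v_{k+1}$. Let $z_0=0$ and $z_{k+1}=u_{k+1}-\hat u_k$. Then $z_{k+1}-z_k=w_k-\delta z_k$. For $1\le T\le n$ put
\begin{align*}
S_T&=\|w_{-1}\|^2+\sum_{k=0}^{T-1}\|w_k\|^2,&
Z_T&=S_T+\max_{k\le T}\|z_k\|^2,\\
B_T&=n\|w_{-1}\|^2+\sum_{k=1}^{T-1}(\delta^2+\nu_{k-1})Z_k,&
U_T&=B_T+\sqrt{B_TZ_T},
\end{align*}
and let $S_0=\|w_{-1}\|^2$. All four sequences are nondecreasing.

\emph{Step 1: averaged monotonicity.}
Let
\[
\pi_k=\ip{p_k-\hat p_{k-1}}{x_k-\hat x_{k-1}},\qquad
\pi_k'=\ip{q_k-\hat q_{k-1}}{y_k-\hat y_{k-1}}.
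\]
Write $\hat v_k=\sum_ih_{ki}v_i$, with probability weights $h_{ki}$. By monotonicity of $\partial f$,
\[
X_k:=\tfrac12\sum_{i,j}h_{ki}h_{kj}\ip{p_i-p_j}{x_i-x_j}\ge0 .
\]
These covariances satisfy $X_0=0$ and $X_k=(1-\delta)X_{k-1}+\delta(1-\delta)\pi_k$. Hence
\[
\delta(1-\delta)\sum_{k=1}^T\pi_k=X_T+\delta\sum_{k<T}X_k\ge0 .
\]
In the same way, all partial sums of $\pi'_k$ are nonnegative. The terms containing $A$ cancel in $\ip{R_k-\hat R_{k-1}}{z_k}$, so this inner product equals $\pi_k+\pi_k'$.

\emph{Step 2: an energy inequality for $z_k$.}
Put $r_k=\hat R_k+\delta M_kz_k$. By \eqref{RM}, $r_0=R_0$ and
\begin{align}
r_{k+1}&=(1-\delta)r_k+\delta(M_{k+1}-M_k)z_{k+1},\nonumber\\
R_{k+1}-\hat R_k&=-M_k(z_{k+1}-z_k)-r_k.\label{filtered}
\end{align}
The first identity and Cauchy--Schwarz give
\[
\sum_{k<T}\|r_k\|\le\frac{\|R_0\|}{\delta}+C\sum_{k=1}^{T-1}\nu_{k-1}\|z_k\|\le C\sqrt{B_T}.
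\]
Pair \eqref{filtered} with $2z_{k+1}$ and sum over $k<T$:
\begin{multline}\label{zenergy}
2\sum_{k=1}^T(\pi_k+\pi_k')+\|z_T\|_{M_{T-1}}^2+\sum_{k<T}\|w_k-\delta z_k\|_{M_k}^2\\
=\sum_{k=1}^{T-1}\|z_k\|_{M_k-M_{k-1}}^2-2\sum_{k<T}\ip{r_k}{z_{k+1}}\le CU_T .
\end{multline}

We bound the left side from below. By the definition of $D_k$,
\[
\|z_T\|_{M_{T-1}}^2=\|z_T\|_{H_{T-1}}^2-2\pi_T'+2\ip{D_T-\hat D_{T-1}}{y_T-\hat y_{T-1}}.
\]
The term $-2\pi'_T$ cancels the last $\pi'_k$ in \eqref{zenergy}, and the remaining partial sums are nonnegative. By \eqref{filtered}, $\|R_T-\hat R_{T-1}\|^2\le C(\|w_{T-1}\|^2+B_T)$. So the first two terms of \eqref{zenergy} together are at least $\|z_T\|^2/C-C(\|w_{T-1}\|^2+B_T)$.

For the third term, divide \eqref{stab} by $\eta_k$ and sum by parts:
\[
\sum_{k<T}\|w_k\|_{M_k}^2\ge\frac1C\sum_{k<T}\|w_k\|^2-Cs_0-C\sum_{k=1}^{T-1}\nu_{k-1}s_k\ge\frac{S_T}C-CB_T .
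\]
By Young's inequality, replacing $w_k$ by $w_k-\delta z_k$ costs at most a small multiple of $S_T$ plus $C\delta^2\sum_{k<T}\|z_k\|^2\le CB_T$. Altogether, for some constant $C_1$,
\begin{equation}\label{endterm}
\|z_T\|^2+S_T\le C_1\big(\|w_{T-1}\|^2+U_T\big),\qquad1\le T\le n .
\end{equation}

\emph{Step 3: removing the end term.}
Take $N$ from Lemma \ref{lem:burst} with $\kappa=1/(2C_1)$. By Lemma \ref{lem:elem}, $S_{k+1}\le CS_k$ for all $k$. So for $T<N$ we have $S_T\le CS_0\le CU_T$.

For $T\ge N$ there is $k\in[T-N,T)$ with $\|w_k\|^2\le\kappa S_k$. Then \eqref{endterm} at $k+1$ gives $S_{k+1}\le2C_1U_T$, and again $S_T\le CU_T$.

Since $\|w_{T-1}\|^2\le S_T$, \eqref{endterm} now gives $\|z_T\|^2\le CU_T$. As $U_T$ is nondecreasing, $Z_T\le CU_T$, and hence $Z_T\le CB_T$. It follows that
\[
B_{T+1}\le\big(1+C(\delta^2+\nu_{T-1})\big)B_T .
\]
Because $n\delta^2\le1$ and the variation is at most $\Theta$, we conclude that $S_n\le CB_n\le Cn\|w_{-1}\|^2$.
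\end{IEEEproof}

The last lemma is a Fej\'er-type inequality in the metric $W_k=\eta_kH_k=\mathrm{diag}(\omega_kI,\omega_k^{-1}I)$, which does not involve $\eta_k$.

\begin{lemma}\label{lem:step}
For $k\ge1$ and $u=(x,y)\in\dom f\times\dom g$,
\begin{multline*}
\|u_{k+1}-u\|_{W_k}^2+2\eta_k\big[2\Phi(x_{k+1},y)-\Phi(x_k,y)-\Phi(x,y_k)\big]\\
\le\|u_k-u\|_{W_k}^2-\eta_k\|w_k\|_{M_k}^2+2\eta_k(L_{k+1}-L_k).
\end{multline*}
\end{lemma}
\begin{IEEEproof}
By \eqref{RM} and \eqref{gap},
\begin{equation}\label{standard}
2\big[\Phi(x_{k+1},y)-\Phi(x,y_{k+1})\big]\le\|u_k-u\|_{M_k}^2-\|u_{k+1}-u\|_{M_k}^2-\|w_k\|_{M_k}^2 .
\end{equation}
Multiply by $\eta_k$, and substitute for $i=k,k+1$ the identity
\[
\eta_k\|u_i-u\|_{M_k}^2=\|u_i-u\|_{W_k}^2-2\eta_k\big[L_i-\Phi(x_i,y)-\Phi(x,y_i)+\Phi(x,y)\big].
\]
\end{IEEEproof}

\subsection{Convergence Theorems}
We can now prove the main result.

\begin{theorem}\label{thm:main}
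Suppose that \eqref{saddle} has a saddle point and that Algorithm \ref{alg:pdhg} satisfies \textbf{A}, \textbf{B} and \textbf{C}. Then
\[
\sum_k\big(\|P_k\|^2+\|D_k\|^2\big)<\infty,
\]
and $u_k$ converges weakly to a saddle point.
\end{theorem}
\begin{IEEEproof}
\emph{Step 1: a Lyapunov inequality.}
Fix a saddle point $u\opt$ and put
\[
F_k=\Phi(x_k,y\opt)-\Phi\opt\ge0,\qquad
V_k=\|u_k-u\opt\|_{W_k}^2+2\eta_kF_k,\qquad
E_k=V_1+\sum_{i=0}^{k-1}\|w_i\|^2 .
\]
Apply Lemma \ref{lem:step} at $u\opt$. We have $\Phi(x\opt,y_k)\le\Phi\opt$, $4\eta_k\ge2\eta_{k+1}+\eta_k$, and $\|\cdot\|_{W_k}^2\ge e^{-\psi_k}\|\cdot\|_{W_{k+1}}^2$. Therefore
\begin{equation}\label{lyap}
e^{-\psi_k}V_{k+1}+\eta_kF_{k+1}\le V_k-\eta_k\|w_k\|_{M_k}^2+2\eta_k(L_{k+1}-L_k).
\end{equation}
By Lemma \ref{lem:elem}, the right side is at most $V_k+C\|w_{k-1}\|^2$. With \textbf{B1} this gives $V_k\le CE_k$, and so $\|u_k-u\opt\|^2\le CE_k$. Our main task is to show that $E_k$ is bounded.

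\emph{Step 2: blocks.}
Cut the positive integers into consecutive intervals $I_1,I_2,\dots$. The interval $I_j$ ends as soon as its length reaches $2^j$ or the sum of $[\log(\eta_{k+1}/\eta_k)]_+$ over it reaches $1$. By Cauchy--Schwarz,
\[
\frac1{|I_j|}\le2^{-j}+\sum_{k\in I_j}[\log(\eta_{k+1}/\eta_k)]_+^2 ,
\]
so $\sum_j1/|I_j|<\infty$ by \textbf{B2}.

On each block the increases of $\log\eta_k$ total at most $2$. By \textbf{A}, its decreases then also have a bounded total. With \textbf{B1}, the variation on $I_{j-1}\cup I_j$ is at most a constant $\Theta$ independent of $j$.

\emph{Step 3: the value $L_k$ is close to $\Phi\opt$.}
Let $\varepsilon\in(0,1)$ and $\theta=e^{-1/\varepsilon}/2$. Let $j\ge2$ be so large that $n=|I_{j-1}|\ge1/\theta$. We claim that, for $k\in I_j$ and $T\ge k$,
\begin{equation}\label{claim}
|L_k-\Phi\opt|\le C\varepsilon d_j+\frac{CE_T}{\theta|I_{j-1}|},\qquad
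\text{where}\quad d_j=\sum_{i\in I_{j-1}\cup I_j,\ i<T}\|w_i\|^2,
\end{equation}
and $C$ does not depend on $\varepsilon$.

The sum of $1/t$ over the integers $t\in[\theta n,n]$ is at least $1/\varepsilon$, and the corresponding indices $k-t$ lie in $I_{j-1}\cup I_j$. Hence one such $t$ satisfies $t\|w_{k-t}\|^2\le\varepsilon d_j$. Put $i=k-t$. By Lemmas \ref{lem:elem} and \ref{lem:avg},
\[
|L_k-L_{i+1}|\le C\sum_{l=i}^{k-1}\|w_l\|^2\le Ct\|w_i\|^2\le C\varepsilon d_j .
\]
By Lemma \ref{lem:elem} and Step 1,
\[
|L_{i+1}-\Phi\opt|\le C\|w_i\|\sqrt{E_T}\le C\sqrt{\frac{\varepsilon d_jE_T}{\theta n}}\le C\varepsilon d_j+\frac{CE_T}{\theta n}.
\]
This proves \eqref{claim}.

\emph{Step 4: summability.}
Let $m$ be the first index of $I_J$, where $J$ is so large that \eqref{claim} applies to all $j\ge J$. Sum \eqref{lyap} over $m\le k<T$. Use \eqref{stab}, and sum the terms $\eta_k(L_{k+1}-L_k)$ by parts. With a constant $K_m$ independent of $T$, we get
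\[
cE_T\le K_m+CE_T\sum_{k\ge m}\psi_k+C|L_T-\Phi\opt|+C\sum_{k=m+1}^{T-1}\nu_{k-1}|L_k-\Phi\opt| .
\]
On each block the weights $\nu_{k-1}$ total at most $\Theta$. Also $\sum_jd_j\le2E_T$. So \eqref{claim} gives
\[
cE_T\le K_m+CE_T\Big(\sum_{k\ge m}\psi_k+\varepsilon+\frac1\theta\sum_{j\ge J}\frac1{|I_{j-1}|}\Big),
\]
where $C$ is independent of $\varepsilon$ and $J$. Choose first $\varepsilon$ and then $J$ so that the coefficient of $E_T$ on the right is at most $c/2$. Then $E_T\le2K_m/c$ for all $T>m$. Thus $\sum\|w_k\|^2<\infty$, and $\sum\|R_k\|^2<\infty$ by Lemma \ref{lem:elem}.

\emph{Step 5: convergence.}
By \eqref{lyap},
\[
V_{k+1}+\eta_kF_{k+1}\le e^{\psi_k}\big(V_k+C\|w_{k-1}\|^2\big).
\]
Both $\psi_k$ and $\|w_{k-1}\|^2$ are summable. So $V_k$ converges and $F_k\to0$. By \textbf{B1}, $W_k$ tends to a positive definite $W$. Hence $\|u_k-u\opt\|_W$ converges for every saddle point $u\opt$.

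The operator $(x,y)\mapsto(\partial f(x)+A^Ty)\times(\partial g(y)-Ax)$ is maximally monotone, so its graph is sequentially closed in the weak-strong topology \cite[Prop.~20.38]{BC}. Since $R_k\to0$, every weak sequential cluster point of $u_k$ is a saddle point. These two facts imply weak convergence to a saddle point, by Opial's lemma \cite[Lemma~2.47]{BC}.
\end{IEEEproof}

We next prove an ergodic rate. Recall that the iterations are numbered so that $\eta_{k+1}\le\frac32\eta_k$ for $k\ge1$. With $N_t=\eta_1+\sum_{k=1}^t\eta_k$, define the convex combinations
\[
\bar x_t=\frac1{N_t}\Big(\sum_{k=2}^t(2\eta_{k-1}-\eta_k)x_k+2\eta_tx_{t+1}\Big),\qquad
\bar y_t=\frac1{N_t}\Big(\eta_1y_1+\sum_{k=1}^t\eta_ky_k\Big).
\]

\begin{theorem}\label{thm:rate}
Under the hypotheses of Theorem \ref{thm:main} there is a constant $C$, depending on the run, such that
\[
\Phi(\bar x_t,y)-\Phi(x,\bar y_t)\le\frac{C(1+\|u\|^2)}{t}
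\]
for all $t\ge1$ and all $u=(x,y)\in\dom f\times\dom g$. If $\sum\nu_k<\infty$, as in \cite{GLYEB}, the same bound holds for the plain averages $\frac1t\sum_{k=1}^tu_k$.
\end{theorem}
\begin{IEEEproof}
Sum Lemma \ref{lem:step} over $1\le k\le t$. Add the inequality \eqref{gap} for $k=1$, multiplied by $2\eta_1$. By convexity in $x$ and concavity in $y$,
\begin{multline*}
2N_t\big[\Phi(\bar x_t,y)-\Phi(x,\bar y_t)\big]\le2\eta_1\ip{R_1}{u_1-u}+\|u_1-u\|_{W_1}^2\\
+C\sum_k\psi_k\|u_{k+1}-u\|^2+C\sum_k\|w_k\|^2 .
\end{multline*}
The iterates are bounded, so the right side is at most $C(1+\|u\|^2)$. Also $N_t\ge t/C$. This proves the first claim.

For the plain averages, sum \eqref{standard} over $0\le k<t$. The right side telescopes, up to the sum of the terms $\|w_k\|_{M_k}^2$ and an error of at most $C\sum_k\nu_k\|u_{k+1}-u\|^2$. It is therefore at most $C(1+\|u\|^2)$, and convexity finishes the proof.
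\end{IEEEproof}

\section{Sharpness of the Stepsize Conditions}
Conditions \textbf{B} and \textbf{C} contain four numbers: the exponents $1$ and $2$, the bound $4/3$, and the bound $1$ on $\gamma$. None of them can be increased. Part (a) below uses the known example for $4/3$ (see \cite{BUG}), and adds the observation that it passes the test with $\gamma=1$. Parts (b) and (c) rest on the classical mechanism of parametric resonance.

\begin{theorem}\label{thm:sharp}
Let $f=g=0$.
\begin{enumerate}
\item[(a)] Let $\Phi(x,y)=xy$ on $\mathbb{R}\times\mathbb{R}$, and let $\tau_k=\sigma_k=\eta$ with $\eta^2\ge4/3$. For some starting point, \eqref{test} holds with $\gamma=1$ at every step, but $R_k\not\to0$.
\item[(b)] There are an operator $A$ on $\ell^2$ with $\|A\|\le1/2$, a starting point, and stepsizes with $\eta_k=1$, $\omega_k\to1$ and
\[
\sum_k|\log(\omega_{k+1}/\omega_k)|^p<\infty\quad\text{for every }p>1,
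\]
such that $\sup_k\|R_k\|=\infty$.
\item[(c)] There are an operator $A$ on $\ell^2$ with $\|A\|\le1/2$, a starting point, and stepsizes with $\omega_k=1$, $0<\inf\eta_k\le\sup\eta_k\le1$ and
\[
\sum_k|\log(\eta_{k+1}/\eta_k)|^p<\infty\quad\text{for every }p>2,
\]
such that $\sup_k\|R_k\|=\infty$.
\end{enumerate}
In (b) and (c), conditions \textbf{A}, \textbf{C1} and \textbf{C2} all hold.
\end{theorem}
\begin{IEEEproof}
For $\Phi(x,y)=\alpha xy$, one iteration is multiplication by
\begin{equation}\label{T}
T=I+\alpha\eta J_\omega-2\alpha^2\eta^2\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad
J_\omega=\begin{pmatrix}0&-1/\omega\\ \omega&0\end{pmatrix},
\end{equation}
and the residual is $R_k=\alpha(y_k,-x_k)$.

\emph{Part (a).}
Here $\alpha=\omega=1$, and $T$ has the eigenvalue $\lambda=1-\eta^2-\eta\sqrt{\eta^2-1}\le-1$. Start at an eigenvector. Then $\|R_k\|=|\lambda|^k\|u_0\|$. Moreover, $w_k$ is parallel to $u_{k+1}$, which is orthogonal to $R_{k+1}=-M_kw_k$. So $\|w_k\|_{M_k}^2=0$, and this is \eqref{test} with $\gamma=1$.

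\emph{The construction for (b) and (c).}
Take $A=\mathrm{diag}(\alpha_1,\alpha_2,\dots)$ with $0<\alpha_j\le2^{-j}$. The $j$th pair of coordinates evolves by \eqref{T} with $\alpha=\alpha_j$. We choose the stepsizes in finite stages, and we choose $\alpha_j$ together with stage $j$.

If $\alpha_j$ is small enough, the product of the matrices \eqref{T} over the earlier stages is close to $I$, so its inverse has norm at most $2$. We will make the product over stage $j$ have norm at least $2j/\alpha_j$. At the end of that stage, the linear map $u_0\mapsto R_k$ then has norm at least $j$. The uniform boundedness principle gives a starting point with unbounded residuals.

\emph{Part (b).}
Take $\kappa\le2^{-j}$ small, $\alpha=\alpha_j=\kappa^2$, and $n=\lfloor\pi/(2\alpha)\rfloor$. One period consists of $n$ steps with $\omega=1$ followed by $n$ steps with $\omega=e^\kappa$.

Since $J_\omega^2=-I$, we have $T^n=\exp(\frac\pi2J_\omega)+O(\alpha)=J_\omega+O(\alpha)$, uniformly for $\omega\in[1,e]$. The product over one period is therefore
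\[
J_{e^\kappa}J_1+O(\kappa^2)=-\,\mathrm{diag}(e^{-\kappa},e^\kappa)+O(\kappa^2).
\]
For small $\kappa$ its Gershgorin discs are disjoint, and it has an eigenvalue of modulus at least $e^{\kappa/2}$.

Let the stage consist of $\lceil\kappa^{-1}\log^2\kappa\rceil$ periods. Its product has norm at least $\exp(\frac12\log^2\kappa)$, which exceeds $2j/\alpha$ for small $\kappa$. The stage contributes $O(\kappa^{p-1}\log^2\kappa)$ to the series in (b). This is summable over $j$ for every $p>1$.

\emph{Part (c).}
Let $h(\theta)=\exp(\Lambda(\cos2\theta-1))$ and
\[
\Psi(\theta)=\int_0^\theta h(s)(\cos^2s-3\sin^2s)\,ds .
\]
For large $\Lambda$, the function $h$ is concentrated near the multiples of $\pi$. Fix $\Lambda$ so that $\Psi(\pi)>0$. Then $\Psi(\theta)=\mu\theta+O(1)$ with $\mu>0$.

To define stage $j$, follow one orbit of \eqref{T} with $\alpha=\alpha_j$, written in polar coordinates $(r_k,\theta_k)$, and set $\eta_k=h(\theta_k)$. Start this orbit at an angle where $h$ equals the last stepsize of the preceding stage, or at $\theta=0$ if $j=1$. Expanding \eqref{T} gives
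\begin{align*}
\theta_{k+1}-\theta_k&=\alpha h(\theta_k)+O(\alpha^2),\\
\log(r_{k+1}^2/r_k^2)&=\alpha^2h(\theta_k)^2(\cos^2\theta_k-3\sin^2\theta_k)+O(\alpha^3)\\
&=\alpha\big(\Psi(\theta_{k+1})-\Psi(\theta_k)\big)+O(\alpha^3).
\end{align*}
Let the stage have $n=\lceil\alpha^{-2}\log^2\alpha\rceil$ steps. For small $\alpha$ the angle increases by at least $\frac12n\alpha\min h$. So $\log r_k^2$ increases by at least
\[
\tfrac12\mu n\alpha^2\min h-O(\alpha+n\alpha^3)\ge(\log^2\alpha)/C .
\]
Hence the product over the stage has norm at least $2j/\alpha$ when $\alpha$ is small.

Each change of $\log\eta_k$ is $O(\alpha)$, so the stage contributes $O(\alpha^{p-2}\log^2\alpha)$ to the series in (c). This is summable over $j$ for every $p>2$.
\end{IEEEproof}

\section{Conclusion}
The backtracking test of Goldstein et al.\ guarantees convergence of PDHG without any bound on the domains. The two stepsize parameters play different roles: the weight $\omega_k$ needs summable changes, while the common size $\eta_k$ needs only square summable increases. This permits methods that keep cutting and regrowing their stepsize throughout the run.

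Two questions remain open. Our examples for \textbf{B1} and \textbf{B2} are infinite-dimensional, so weaker conditions might suffice for a fixed problem in $\mathbb{R}^N$. We also do not know whether the exact rule of PDLP converges (Remark \ref{rem:pdlp}). By Theorem \ref{thm:sharp}(a), a proof would have to use more than its acceptance test and its growth limit.

\end{document}
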